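\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\triv}{\{1\}}
\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\ldlat}{\mathcal{LD}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\inv}{^{-1}}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\ol}[1]{\overline{#1}}

\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[Locally normal subgroups via Neumann's lemma]{Locally normal subgroups of Kac--Moody groups\\ via Neumann's lemma}
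\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace, Marquis and Reid showed that a closed locally normal subgroup of a complete Kac--Moody group over a finite field lies between a parabolic subgroup and its discrete residual. They deduced that such a Kac--Moody group, if it is of irreducible type, one-ended and locally finitely generated, is locally indecomposable. We give short proofs of both theorems. The first comes from two applications of Neumann's covering lemma, which also reprove the classification of open subgroups. The second comes from counting fixed chambers, and does not need local finite generation.
\end{abstract}

\maketitle

\section{Introduction}

Complete Kac--Moody groups over finite fields are a major source of simple totally disconnected locally compact (\tdlc) groups. The local theory of \tdlc groups, developed in \cite{CRW1,CRW2}, studies a group through its \textbf{locally normal} subgroups, that is, the subgroups with open normaliser. For Kac--Moody groups, Caprace, Marquis and Reid \cite{CMR} determined these subgroups on the large scale, and used the result to exclude direct decompositions of open subgroups. The aim of this paper is to derive their theorems directly from the Bruhat decomposition and the basic properties of root groups.

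Let $G$ be a complete geometric Kac--Moody group over a finite field, with generalised Cartan matrix $A=(a_{ij})_{i,j\in I}$, Weyl group $W$ and standard parabolic subgroups $P_J$ ($J\subseteq I$). For an open subgroup $O$, write $\Res(O)$ for its discrete residual and $O^\dagger$ for its Tits core. These notions, and the rest of the notation, are recalled in Sections~\ref{sec:tdlc} and~\ref{sec:KM}. The first result is \cite[Theorem~1.2]{CMR}, together with its refinement \cite[Theorem~5.10]{CMR}.

\begin{theorem}\label{thm:ln}
Let $H$ be a closed locally normal subgroup of $G$. Then there are $g\in G$, an essential set $J\subseteq I$ and a spherical set $J'\subseteq J^\perp$ such that
\[
L_J^+U_{J\cup J^\perp}\le \ol{(P_{J\cup J'})^\dagger}=\Res(P_{J\cup J'})\le gHg\inv\le P_{J\cup J'}.
\]
The group $\Res(P_{J\cup J'})$ is cocompact in $P_{J\cup J'}$, and a finite index subgroup of $P_{J\cup J'}$ normalises $gHg\inv$. The set $J$ is empty if and only if $H$ is compact.
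\end{theorem}

A \tdlc group is \textbf{locally indecomposable} if every direct factor of an open subgroup is discrete or open.

\begin{theorem}\label{thm:indec}
If $A$ is indecomposable and $G$ is one-ended, then $G$ is locally indecomposable.
\end{theorem}

This is \cite[Theorem~1.3]{CMR} without the hypothesis that compact open subgroups be topologically finitely generated. (Indecomposability of $A$ is implicit in that statement and explicit in \cite[Theorem~5.17]{CMR}. It is needed, since a product of two noncompact Kac--Moody groups is one-ended.) The restrictions on the field in \cite[Corollary~1.4]{CMR} disappear as a result.

\begin{corollary}\label{cor:weyl}
If $A$ is indecomposable and $W$ is one-ended or $2$-spherical, then $G$ is locally indecomposable, whatever the finite ground field.
\end{corollary}

The proof of Theorem~\ref{thm:ln} in \cite{CMR} starts from the classification of open subgroups by Caprace and Marquis \cite{CM}, which rests on a detailed study of walls and parabolic closures in Coxeter groups. It then uses regular straight elements of $W$, the relative Tits cores of \cite{Reid}, and the simplicity of Levi factors. Local indecomposability further requires the absence of abelian locally normal subgroups \cite{CRW2} and the criterion \cite[Corollary~4.9]{Trees}. We know of no other earlier proof of either theorem. Caprace and Thom \cite{CT} recently used unitary representations to show, under restrictions on type and thickness, that a noncompact open subgroup virtually contains a non-spherical parabolic subgroup.

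None of those results is used here. The main new step is Lemma~\ref{lem:roots}: if a subgroup of $W$ acts with infinite orbits on a set of roots, almost all of which are negative, then a change of fundamental chamber makes all of them negative. This lemma and a covering argument classify the open subgroups, and Theorem~\ref{thm:ln} follows by listing root groups in $\Res(P_J)$. For Theorem~\ref{thm:indec}, the point is that a compact open subgroup has only finitely many orbits of each size on the chambers. This replaces local finite generation.

Several ideas are borrowed. From \cite{CM} we take the plan of studying an open subgroup through stabilisers of apartments and the root groups they conjugate into it, as well as the fixed point argument in the proof of Theorem~\ref{thm:ln}. The idea of detecting ends with the fixed set of a rigid stabiliser is that of \cite{Trees}. Other debts are noted where they occur.

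\subsection{Structure of the article}
Sections~\ref{sec:tdlc} and~\ref{sec:KM} collect the background that we quote. Open subgroups are classified in Section~\ref{sec:open}. Theorem~\ref{thm:ln} is proved in Section~\ref{sec:ln}, where we also recover \cite[Theorem~1.1]{CMR}. Theorem~\ref{thm:indec} and its corollary are proved in Section~\ref{sec:indec}.

\section{Preliminaries on \tdlc groups}\label{sec:tdlc}

In this section $G$ is any \tdlc group.

\subsection{Subgroups of finite index}
Two subgroups are \textbf{commensurate} if their intersection has finite index in both. We use two tests for finite index. One is that an open cocompact subgroup has finite index. The other is the following.

\begin{lemma}[B.~H.~Neumann {\cite[\S4]{Neumann}}]\label{lem:neumann}
If a group is a union of finitely many cosets of subgroups, then one of these subgroups has finite index.
\end{lemma}

\subsection{The discrete residual}
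The \textbf{discrete residual} $\Res(G)$ is the intersection of the open normal subgroups of $G$. If $O$ is an open subgroup, then $\Res(O)\le\Res(G)$. Equality holds when $O$ has finite index, because an open normal subgroup of $O$ then has finitely many conjugates in $G$.

For $g\in G$, let $\con(g)$ be the group of all $x\in G$ such that $g^nxg^{-n}\to1$ as $n\to+\infty$. The closures of these groups generate the \textbf{Tits core} $G^\dagger$. An open normal subgroup contains every $\con(g)$, so $\ol{G^\dagger}\le\Res(G)$.

\begin{lemma}\label{lem:res}
Let $H$ be a closed locally normal subgroup of $G$, and let $V\le\N_G(H)$ be a compact open subgroup. Then $M(H):=\Res(HV)$ is independent of $V$ and is contained in $H$. The map $H\mapsto M(H)$ preserves inclusions and commutes with conjugation.
\end{lemma}
\begin{proof}
Shrinking $V$ replaces $HV$ by an open subgroup of finite index, which gives independence. If $V'$ is open and normal in $V$, then $HV'$ is open and normal in $HV$, and these groups intersect in $\ol H=H$. To compare $M(H)$ and $M(H')$ for $H\le H'$, choose $V$ normalising both.
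\end{proof}

\subsection{The decomposition lattice}\label{subsec:ld}
Consider the subgroups $K$ that occur in a topological direct product decomposition $K\times L$ of an open subgroup of $G$. Identify two of them when their intersection is open in both. The classes form a poset $\ldlat(G)$ under inclusion, on which $G$ acts by conjugation. Each class arises from a decomposition with $K$ and $L$ compact. The discrete factors form the least element $0$, and the open ones form the greatest element $\infty$. Thus $G$ is locally indecomposable if and only if $\ldlat(G)=\{0,\infty\}$.

The \textbf{quasi-centre} $\QZ(G)$ is the normal subgroup of elements that centralise an open subgroup. If $\QZ(G)=\triv$, then $\ldlat(G)$ is a Boolean algebra \cite[Theorem~I(i)]{CRW1}. The complement $a^\perp$ of the class $a$ of $K$ is the class of $L$.

\section{Preliminaries on Kac--Moody groups}\label{sec:KM}

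\subsection{Real roots}
Our reference is \cite{Kac}. The Weyl group $W=\grp{s_i\mid i\in I}$ acts on $\bigoplus_{i\in I}\mathbb Z\alpha_i$ by $s_i\alpha_j=\alpha_j-a_{ij}\alpha_i$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of real roots, let $r_\alpha$ be the reflection attached to $\alpha\in\Phi$, and let $\height(\sum n_i\alpha_i)=\sum n_i$ be the \textbf{height}. There are finitely many roots of each height.

For $J\subseteq I$, put
\[
W_J=\grp{s_j\mid j\in J},\quad \Phi_J=W_J\{\alpha_j\mid j\in J\},\quad J^\perp=\{i\in I\mid a_{ij}=0\ \ \forall j\in J\}.
\]
The set $J$ is \textbf{spherical} if $W_J$ is finite, and $W$ is \textbf{$2$-spherical} if all $2$-element sets are spherical. The union of the non-spherical components of $J$ in the Dynkin diagram is denoted $J^\infty$, and $J$ is \textbf{essential} if $J=J^\infty$. We need three standard facts.

\begin{enumerate}
\item[(R1)] The reflection $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$. If $w=s_{i_1}\cdots s_{i_k}$ is reduced, then $\Inv(w):=\Phi^+\cap w\Phi^-$ consists of the $k$ distinct roots $\beta_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$, and $w=r_{\beta_k}\cdots r_{\beta_1}$.
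\item[(R2)] A real root $\alpha$ lies in $\Phi_J$ if and only if it lies in the span of $\{\alpha_j\mid j\in J\}$, if and only if $r_\alpha\in W_J$.
\item[(R3)] Let $K\subseteq I$ be connected and non-spherical, and let $A_K=(a_{ij})_{i,j\in K}$. If a vector $u$ satisfies $u\ge0$ and $A_Ku\ge0$ coordinatewise, then $A_Ku=0$ \cite[Theorem~4.3 and Proposition~4.9]{Kac}.
\end{enumerate}

For the assertion about Tits cores, and nowhere else, we also use a theorem of Speyer \cite{Speyer}: in an infinite irreducible Coxeter group, if a word contains each generator exactly once, then all its powers are reduced.

\subsection{Complete Kac--Moody groups}
Our references are \cite{AB} and \cite[Chapters~7--8]{Marquis}. From now on, $G$ is the closure of the image of a minimal Kac--Moody group of type $A$ over $\mathbb F_q$ in the automorphism group of its positive building. We view the building as the connected locally finite graph $X$ whose vertices are the chambers and whose edges join adjacent chambers. Let $c_0$ be the fundamental chamber, let $U_\alpha\le G$ ($\alpha\in\Phi$) be the root groups, and put $\cU^+=\grp{U_\alpha\mid\alpha\in\Phi^+}$.

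\begin{enumerate}
\item[(G1)] The stabiliser $B$ of $c_0$ is compact and open, and belongs to a BN-pair $(B,N)$ with Weyl group $W$ and building $X$. We write $\tilde w\in N$ for a lift of $w\in W$. We have $\cU^+\le B$ and $X=\cU^+Nc_0$. The $B$-orbit of a chamber $c$ has $q^{d(c_0,c)}$ elements.
\item[(G2)] We have $\tilde wU_\alpha\tilde w\inv=U_{w\alpha}$, and $\grp{U_\alpha,U_{-\alpha}}$ contains a lift of $r_\alpha$. The standard parabolic subgroup $P_J=BW_JB$ equals $\grp{U_{\pm\alpha_j}\mid j\in J}B$.
\item[(G3)] Each identity neighbourhood contains $U_\alpha$ for all but finitely many $\alpha\in\Phi^+$ (see \cite[\S2.1]{CR} or \cite[Proposition~8.96]{Marquis}).
\end{enumerate}

A \textbf{parabolic subgroup} is a conjugate of some $P_J$. The group $P_J$ is compact if and only if $J$ is spherical. Since $P_J=P_{J\setminus J^\infty}P_{J^\infty}$, the index of $P_{J^\infty}$ in $P_J$ is finite. We write $L_J^+$ for the closure of $\grp{U_\alpha\mid\alpha\in\Phi_J}$, and $U_J$ for the closure of the group generated by the $\cU^+$-conjugates of the $U_\alpha$ with $\alpha\in\Phi^+\setminus\Phi_J$.

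We also use two general facts about buildings.

\begin{enumerate}
\item[(B1)] A type-preserving group of automorphisms of a building that has a finite orbit of chambers stabilises a spherical residue. This is the Bruhat--Tits fixed point theorem in the Davis realisation \cite[Chapter~12]{AB}.
\item[(B2)] If $A$ is indecomposable, then every nontrivial normal subgroup of $G$ is transitive on $X$. This is Tits' lemma on irreducible BN-pairs \cite[Lemma~6.61]{AB}.
\end{enumerate}

\subsection{Ends}
For $Y\subseteq X$, let $\partial Y$ be the set of chambers of $Y$ that have a neighbour outside $Y$. The action of $G$ on $X$ is proper and transitive, so $G$ is \textbf{one-ended} exactly when the graph $X$ is. This means that $X$ is infinite and that every $Y\subseteq X$ with $\partial Y$ finite is finite or cofinite.

\section{Open subgroups}\label{sec:open}

\subsection{Invariant sets of roots}
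We begin with the key lemma. It is similar in spirit to the passage to the essential core of a cube complex in \cite{CS}. The last step of its proof is the usual description of the Tits cone \cite[Proposition~3.12]{Kac}.

\begin{lemma}\label{lem:roots}
Let $\Gamma\le W$, and let $\Psi\subseteq\Phi$ be a union of infinite $\Gamma$-orbits such that $\Psi\cap\Phi^+$ is finite. Then $\Psi\subseteq v\Phi^-$ for some $v\in W$.
\end{lemma}
\begin{proof}
Let $m\ge0$ be an upper bound for the height on $\Psi$. The set
\[
E=\{\alpha\in\Psi\mid\height(\alpha)\ge-m\}
\]
is finite. The elements $\gamma\in\Gamma$ with $\gamma E\cap E\ne\varnothing$ form finitely many cosets of stabilisers of roots in $E$, and these stabilisers have infinite index. By Lemma~\ref{lem:neumann}, there is $\gamma\in\Gamma$ with $\gamma E\cap E=\varnothing$. The linear form
\[
f(\alpha)=\height(\alpha)+\height(\gamma\alpha)
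\]
is then negative on $\Psi$, since one summand is less than $-m$ and the other is at most $m$.

A positive root on which $f$ is negative lies in the finite set $\Inv(\gamma\inv)$. We may therefore choose $v\in W$ so that the number of $\alpha\in v\Phi^+$ with $f(\alpha)<0$ is finite and minimal. The set $vs_i\Phi^+$ is obtained from $v\Phi^+$ by replacing $v\alpha_i$ with $-v\alpha_i$, so minimality gives $f(v\alpha_i)\ge0$ for all $i$. Hence $f\ge0$ on $v\Phi^+$, and $\Psi\subseteq v\Phi^-$.
\end{proof}

\subsection{From one apartment to the whole group}

\begin{lemma}\label{lem:apartment}
Let $O$ be an open subgroup of $G$. Then there is a parabolic subgroup $P$ such that $O\cap P$ has finite index in $P$ and contains a finite index subgroup of $O\cap N$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the image of $O\cap N$ in $W$, and let $\Theta=\{\alpha\in\Phi\mid U_\alpha\not\le O\}$. This set is $\Gamma$-invariant, and $\Theta\cap\Phi^+$ is finite by (G3). Apply Lemma~\ref{lem:roots} to the union of the infinite $\Gamma$-orbits in $\Theta$, and replace $O$ by $\tilde v\inv O\tilde v$. This is harmless because $\tilde v\in N$. Now each of the finitely many roots in $\Theta\cap\Phi^+$ has a finite orbit, so a finite index subgroup $\Gamma_0\le\Gamma$ fixes them all.

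Let $J$ be the set of $j\in I$ such that $O$ contains both $U_{\alpha_j}$ and $U_{-\alpha_j}$. By (G2), we have $W_J\le\Gamma$ and $P_J=(O\cap P_J)B$. Thus $O\cap P_J$ has finite index in $P_J$, and it remains to show that $\Gamma_0\le W_J$.

Let $w\in\Gamma_0$ and $\beta\in\Inv(w)$. The positive roots $\beta$ and $-w\inv\beta$ are made negative by $w\inv$ and $w$ respectively. They are not fixed by $\Gamma_0$, so they lie outside $\Theta$. By invariance, $\beta$ and $-\beta$ both lie outside $\Theta$. Now write $w=s_{i_1}\cdots s_{i_k}$ as in (R1). If $i_1,\dots,i_{t-1}\in J$, then an element of $W_J\le\Gamma$ maps $\pm\alpha_{i_t}$ to $\pm\beta_t$, so $i_t\in J$. By induction, $w\in W_J$.
\end{proof}

\begin{theorem}[Caprace--Marquis \cite{CM}]\label{thm:open}
Every open subgroup $O$ of $G$ is commensurate with a conjugate of $P_J$ for some essential $J\subseteq I$.
\end{theorem}
\begin{proof}
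Let $V=O\cap B$, and write $B=VF$ with $F$ finite. Then $G=BNB=VFNF\inv V$, so
\[
O=\bigcup_{a,b\in F}V(O\cap aNb\inv)V.
\]
For $a\in F$, Lemma~\ref{lem:apartment} applied to $a\inv Oa$ gives an open subgroup $Q_a\le O$ that has finite index in a parabolic subgroup and contains a finite index subgroup of $O\cap aNa\inv$. Each set $O\cap aNb\inv$ is empty or is a right coset of $O\cap aNa\inv$. Hence $O$ is a finite union of sets $VQ_ayV$ with $y\in O$.

By compactness, $V$ meets finitely many left cosets of $Q_a$, and $yV$ meets finitely many right cosets. So $O$ is a finite union of sets $xQ_az=(xQ_ax\inv)xz$ with $x,z\in O$. By Lemma~\ref{lem:neumann}, some $Q_a$ has finite index in $O$. Thus $O$ is commensurate with a conjugate of some $P_J$, and we may replace $J$ by $J^\infty$.
\end{proof}

\section{Locally normal subgroups}\label{sec:ln}

For an essential set $J\subseteq I$, put $M_J=\Res(P_J)$. It is closed and normalised by $B$, and it equals $\Res(P_{J\cup J'})$ for every spherical $J'\subseteq J^\perp$.

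\subsection{The discrete residual of a parabolic subgroup}

\begin{lemma}\label{lem:orbits}
Let $J$ be essential and let $\alpha\in\Phi^+\setminus\Phi_{J^\perp}$. Then $W_J\alpha$ contains infinitely many positive roots.
\end{lemma}
\begin{proof}
By (R2), there is a component $K$ of $J$ with $\alpha\notin\Phi_{K^\perp}$. If the lemma fails, then $W_K\alpha$ contains a positive root $\beta=\sum n_j\alpha_j$ of maximal height. For $k\in K$, the inequality $\height(s_k\beta)\le\height(\beta)$ gives
\[
\sum_{j\in K}a_{kj}n_j\ \ge\ -\sum_{j\notin K}a_{kj}n_j\ \ge\ 0.
\]
By (R3), both sums vanish for all $k\in K$. Hence $W_K$ fixes $\beta$, and $n_j=0$ for $j\notin K\cup K^\perp$. It follows that $\alpha=\beta\in\Phi_{K\cup K^\perp}=\Phi_K\cup\Phi_{K^\perp}$, so $\alpha\in\Phi_K$. But then $r_\alpha\in W_K$ fixes $\alpha$, which is absurd.
\end{proof}

\begin{prop}\label{prop:MJ}
Let $J$ be essential and let $J'\subseteq J^\perp$ be spherical.
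\begin{enumerate}[(i)]
\item The group $M_J$ contains $U_\alpha$ for all $\alpha\in\Phi_J\cup(\Phi^+\setminus\Phi_{J^\perp})$. In particular, $L_J^+U_{J\cup J^\perp}\le M_J$, and $M_J$ is cocompact in $P_{J\cup J'}$.
\item We have $M_J=\ol{(P_{J\cup J'})^\dagger}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Let $D$ be an open normal subgroup of $P_J$, and let $\alpha\in\Phi^+\setminus\Phi_{J^\perp}$. By Lemma~\ref{lem:orbits} and (G3), $D$ contains $U_\beta$ for some $\beta\in W_J\alpha$. By normality, it does so for every $\beta\in W_J\alpha$. Taking $\alpha=\alpha_j$ with $j\in J$ accounts for $\Phi_J$. Cocompactness follows, as $P_J=M_JB$ by (G2).

(ii) Let $D=\ol{(P_J)^\dagger}$, so that $D\le\ol{(P_{J\cup J'})^\dagger}\le M_J$. Given $j\in J$, let $w$ be the product of the generators in the component of $J$ containing $j$, starting with $s_j$. By Speyer's theorem and (R1), the roots $w^n\alpha_j$ ($n\ge0$) are positive and distinct. So $U_{\alpha_j}\le\con(\tilde w)\le D$ by (G3), and $U_{-\alpha_j}\le D$ by normality. Thus $P_J=DB$, and Lemma~\ref{lem:res} gives $M_J\le D$.
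\end{proof}

\begin{lemma}\label{lem:conj}
Let $J$ and $K$ be essential. If $g\inv M_Jg\le P_K$, then $J\subseteq K$ and $g\in P_{J^\perp}P_K$. Moreover, $\N_G(M_J)=P_{J\cup J^\perp}$.
\end{lemma}
\begin{proof}
Write $g\in B\tilde wP_K$ with $w$ shortest in $wW_K$. Then $\tilde w\inv M_J\tilde w\le P_K$, and $w$ preserves the sign of every root in $\Phi_K$. Let $\beta\in\Inv(w)$. The root $\alpha=w\inv\beta$ is negative and lies outside $\Phi_K$. Since $U_{-\alpha}\le P_K$ and $r_\alpha\notin W_K$, we have $U_\alpha\not\le P_K$ by (G2). Hence $U_\beta\not\le M_J$, and $\beta\in\Phi_{J^\perp}$ by Proposition~\ref{prop:MJ}(i). Now (R1) gives $w\in W_{J^\perp}$, so $g\in P_{J^\perp}P_K$. For $j\in J$, the element $w$ fixes $\alpha_j$, so $U_{\pm\alpha_j}\le P_K$ and $j\in K$.

The case $K=J$ shows that $\N_G(M_J)\le P_{J\cup J^\perp}$. Conversely, $M_J$ is normal in $P_J$ and in each $P_{J\cup\{i\}}$ with $i\in J^\perp$, being their discrete residual. These groups generate $P_{J\cup J^\perp}$.
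\end{proof}

\subsection{The structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ln}]
Let $O=HV$, where $V\le\N_G(H)$ is compact and open. By Theorem~\ref{thm:open}, after conjugation $O$ is commensurate with $P_J$ for an essential set $J$. Then $\Res(O)=M_J$, and Lemmas~\ref{lem:res} and~\ref{lem:conj} give
\[
M_J\le H\le O\le\N_G(M_J)=P_{J\cup J^\perp}.
\]
The standard residue of type $J\cup J^\perp$ is a product of buildings of types $J$ and $J^\perp$. The second factor has chamber set $P_{J\cup J^\perp}/P_J$, and the $O$-orbit of the trivial coset is finite. By (B1), $O$ stabilises a residue of that factor of some spherical type $J'\subseteq J^\perp$. After conjugating by an element of $P_{J\cup J^\perp}$, which preserves $M_J$, we obtain
\[
M_J\le H\le O\le P_{J\cup J'}.
\]
By Proposition~\ref{prop:MJ}, $M_J$ is cocompact in $P_{J\cup J'}$. So the open subgroup $O$, which normalises $H$, has finite index there, and $H$ is compact exactly when $J=\varnothing$. The same proposition gives the remaining assertions.
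\end{proof}

We have seen that $M(H)$ is conjugate to some $M_J$. By Lemma~\ref{lem:conj}, the essential set $J$ is unique; we call it the \textbf{type} $J(H)$ of $H$. That lemma also yields the following.

\begin{corollary}\label{cor:type}
Let $H,H'$ be closed locally normal subgroups with $M(H)\le M(H')$. Then $J(H)\subseteq J(H')$, with equality if and only if $M(H)=M(H')$.
\end{corollary}

\begin{remark}
Let $O,O'$ be open subgroups. Since $M(O)=\Res(O)$ is cocompact in $O$, the group $O$ is virtually contained in $O'$ if and only if $M(O)\le M(O')$. Hence some conjugate of $O$ is virtually contained in $O'$ if and only if $J(O)\subseteq J(O')$, and that conjugate is commensurate with $O'$ if and only if the types agree. This is \cite[Theorem~1.1]{CMR}, phrased in terms of essential sets.
\end{remark}

\section{Local indecomposability}\label{sec:indec}

In this section, $A$ is indecomposable and $W$ is infinite. (If $W$ is finite, then so is $G$, and there is nothing to prove.) Since $G$ acts faithfully on $X$, an element of $B$ that centralises a transitive subgroup is trivial.

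\subsection{Orbits of compact open subgroups}
The argument for the second part of the next lemma is standard; compare \cite[Theorem~4.8]{BEW}.

\begin{lemma}\label{lem:growth}
\leavevmode
\begin{enumerate}[(i)]
\item Let $V\le G$ be compact and open. For each $m$, only finitely many chambers $c$ satisfy $|Vc|\le m$. In particular, $V\ne\triv$ and $\N_G(V)$ is compact.
\item We have $\QZ(G)=\triv$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $q^{d(c_0,c)}=|Bc|\le[B:B\cap V]\,|Vc|$, which gives the first claim. The normaliser of $V$ preserves the finite nonempty set of chambers $c$ with $|Vc|\le|Vc_0|$, so it is compact.

(ii) Otherwise $\QZ(G)$ is transitive, by (B2). Choose finitely many of its elements carrying $c_0$ to each of its neighbours. They generate a transitive subgroup, because $X$ is connected. The centraliser of this subgroup in $B$ is both open and trivial, contradicting (i).
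\end{proof}

\subsection{Rigid stabilisers}
By \S\ref{subsec:ld}, $\ldlat(G)$ is a Boolean algebra. Given $a\in\ldlat(G)$, choose a compact open subgroup $K\times L$ with $K$ in the class $a$, and set
\[
R(a)=\{g\in G\mid g\text{ centralises an open subgroup of }L\}.
\]
This is the quasi-centraliser of $a^\perp$ from \cite{CRW1}; we call it the \textbf{rigid stabiliser} of $a$. It depends only on $a$. The map $R$ is order-preserving and satisfies $R(ga)=gR(a)g\inv$. Write $G_a$ for the stabiliser of $a$. It contains $K\times L$, so it is open.

\begin{lemma}\label{lem:rist}
Let $a\in\ldlat(G)$.
\begin{enumerate}[(i)]
\item The group $R(a)$ is closed and locally normal, and it is nondiscrete if $a\ne0$.
\item The group $R(a)$ fixes every $b\in\ldlat(G)$ with $a\wedge b=0$.
\item The groups $R(a)$ and $R(a^\perp)$ commute, and their product is open.
\end{enumerate}
\end{lemma}
\begin{proof}
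We have $R(a)\cap L\le\QZ(G)=\triv$, so $R(a)\cap(K\times L)=K$. Thus $R(a)$ is locally closed, hence closed, and it is normalised by $G_a$. This gives (i). If $b\le a^\perp$, then each element of $R(a)$ centralises a representative of $b$, which gives (ii). By (ii), $R(a)$ and $R(a^\perp)$ normalise each other. Their intersection lies in $\QZ(G)$, so they commute. Their product contains $K\times L$.
\end{proof}

\begin{prop}\label{prop:compact}
The group $R(a)$ is compact for every $a\ne\infty$.
\end{prop}
\begin{proof}
For $b\ne0$, put $D_b=M(R(b^\perp))$. Choose $b\ne0$ so that the type $J$ of $R(b^\perp)$ has the largest possible size. By Theorem~\ref{thm:ln}, it suffices to show that $J=\varnothing$. After translating $b$, we may assume that $D_b=M_J$. Let $P=\N_G(M_J)$, and note that $R(b)\le G_b\le P$.

If $0<b'\le b$, then $D_b\le D_{b'}$, so $D_b=D_{b'}$ by maximality and Corollary~\ref{cor:type}. The same holds with any translate $gb$ in place of $b$. We claim that $R(gb)\le P$ for all $g\in G$. If $gb\wedge b=0$, then $R(gb)\le G_b\le P$. Otherwise,
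\[
gM_Jg\inv=D_{gb}=D_{gb\wedge b}=D_b=M_J,
\]
so $g\in P$ and $R(gb)=gR(b)g\inv\le P$.

Thus $P$ contains the normal closure of $R(b)$, which is transitive by (B2). Since $P$ also contains $B$, it equals $G$. So $M_J$ is normal in $G$. It cannot be transitive, because it lies in $R(b^\perp)$ and hence commutes with $R(b)\cap B\ne\triv$. By (B2), $M_J=\triv$, and therefore $J=\varnothing$.
\end{proof}

\subsection{Counting fixed chambers}
Step~1 below is a form of the minorising property found in \cite{CRW2}. Step~2 corresponds to the first condition in the definition of a TMS subgroup in \cite{Trees}.

\begin{proof}[Proof of Theorem~\ref{thm:indec}]
Suppose that $\Omega=\ldlat(G)\setminus\{0,\infty\}$ is nonempty. For $a\in\Omega$, the group $V_a=R(a^\perp)R(a)$ is open by Lemma~\ref{lem:rist} and compact by Proposition~\ref{prop:compact}. It is normalised by $G_a$, so $G_a$ is compact by Lemma~\ref{lem:growth}. The compact normal subgroup $\bigcap_{a\in\Omega}G_a$ is trivial by (B2).

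Let $X_r$ be the ball of radius $r\ge1$ about $c_0$. By compactness, there is a finite nonempty subset of $\Omega$ whose pointwise stabiliser fixes $X_r$ pointwise. The $B$-orbits in $\Omega$ are finite, so we may take this subset to be $B$-invariant. Let $\cP_r\subseteq\Omega$ be the set of atoms of the finite subalgebra that it generates. Then $B$ permutes $\cP_r$, distinct members of $\cP_r$ have meet $0$, and an element of $G$ that fixes each member of $\cP_r$ fixes $X_r$ pointwise.

For $a\in\Omega$, let $Y_a$ be the set of chambers fixed by $R(a)$. Its complement is infinite, because the infinite group $R(a)$ acts faithfully on that complement.

\medskip
\emph{Step 1. If $gc_0\in\partial Y_a$, then $gp\le a$ for some $p\in\cP_1$.}

Replacing $a$ by $g\inv a$, we may assume that $g=1$. Then $R(a)\le B$, and some $k\in R(a)$ moves a neighbour of $c_0$. So $k$ moves some $p\in\cP_1$, and $kp\wedge p=0$. By Lemma~\ref{lem:rist}(ii), $k$ fixes $p\wedge a^\perp$. Hence $p\wedge a^\perp\le kp\wedge p=0$, that is, $p\le a$.

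\medskip
\emph{Step 2. The set $Y_a$ is finite for every $a\in\Omega$.}

Let $c=gc_0\in\partial Y_a$, and take $p$ as in Step~1. Then $R(a)$ fixes $c$ and $R(a^\perp)\le gR(p^\perp)g\inv$, so
\[
|V_ac|=|R(a^\perp)c|\le|R(p^\perp)c_0|.
\]
The right-hand side is bounded independently of $c$, since $\cP_1$ is finite and each $R(p^\perp)$ is compact. By Lemma~\ref{lem:growth}, $\partial Y_a$ is finite. As $X$ is one-ended and $X\setminus Y_a$ is infinite, $Y_a$ is finite.

\medskip
\emph{Step 3. The sizes of the balls $X_r$ are bounded.}

Let $a\in\cP_r$. The group $R(a)$ fixes each member of $\cP_r$, so $X_r\subseteq Y_a\ne X$. Hence $\partial Y_a$ is nonempty. By Step~1, $gp\le a$ for some $g\in G$ and $p\in\cP_1$. Then $Y_a\subseteq Y_{gp}=gY_p$, and so
\[
|X_r|\le\max_{p\in\cP_1}|Y_p|.
\]
By Step~2 this bound is finite, and it does not depend on $r$. This is impossible, since $X$ is infinite and connected.
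\end{proof}

\subsection{Ends of the Weyl group}
To deduce the corollary we need one implication of \cite[Proposition~5.15]{CMR}, for which we include a proof.

\begin{proof}[Proof of Corollary~\ref{cor:weyl}]
An infinite $2$-spherical Coxeter group is one-ended by \cite[Theorem~8.7.2]{Davis}. So we may assume that $W$ is one-ended, and it suffices to show that $X$ is. Let $Y\subseteq X$ with $\partial Y$ contained in the ball $X_r$. The apartment $\Sigma=Nc_0$ is an isometrically embedded Cayley graph of $W$, so $\Sigma\setminus X_r$ has a connected subset $C$ that is cofinite in $\Sigma$.

For $u\in\cU^+$, the connected set $uC$ avoids $X_r$, so it lies in $Y$ or in $X\setminus Y$. If $u'\in U_\alpha$ with $\alpha\in\Phi^+$, then $u'$ fixes the infinitely many chambers $\tilde wc_0$ with $w\inv\alpha\in\Phi^+$. Hence $uu'C$ meets $uC$. It follows that all the sets $uC$ lie on the same side. Their union is cofinite, because $X=\cU^+\Sigma$ and $\cU^+$ fixes $c_0$. Thus $Y$ is finite or cofinite.
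\end{proof}

\subsection{Open questions}
Two questions from \cite{CMR} are not settled by these arguments: whether one-endedness can also be dropped from Theorem~\ref{thm:indec}, and whether the centraliser lattice of $G$ is trivial. In both cases the obstacle is Step~2, which uses one-endedness and the openness of $V_a$.

\end{document}
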